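\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\jb}[1]{\langle #1\rangle}

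\begin{document}
\title{Minimax rates for the interaction potential\\ in McKean--Vlasov models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the interaction potential of a McKean--Vlasov system on the $d$-dimensional torus can be learned. Let the potential have Sobolev regularity $s$ and let the Fourier coefficients of the initial density decay like $|k|^{-\zeta}$. The minimax $L^2$-rate is $N^{-s/(2s+2\zeta+d)}$ for a single run of $N$ particles and $N^{-s/(2s+2\zeta+2+d)}$ for $N$ noisy point measurements of the mean-field density. Both rates remain attainable if $s$ and the initial density are unknown, and for the first one $O(\log N)$ unlabelled snapshots suffice. We also construct Gaussian priors whose posteriors contract at these rates. The proofs treat the equation as a linear inverse problem with an uncertain operator and rest on a Lipschitz stability estimate which is local in frequency.
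\end{abstract}

\section{Introduction}

Learning the interaction in a large particle system has become an active topic in nonparametric statistics. Consistent estimators are available, and in several models they have polynomial rates. To our knowledge, however, the best possible rate for recovering the interaction potential from one transient evolution has not been determined. We find this rate on the torus for two standard observation schemes.

Let $W$ be a potential and $\phi$ a probability density on $\T^d=\R^d/(2\pi\Z)^d$. We consider the McKean--Vlasov equation
\begin{equation}\label{eq:pde}
\partial_t\rho=\Delta\rho+\nabla\cdot(\rho\,\nabla W*\rho),\qquad \rho(0)=\phi,
\end{equation}
on a fixed time interval $[0,T]$. The aim is to recover $W$, as $N\to\infty$, from one of the following samples.
\begin{enumerate}
\item[A] We observe on $[0,T]$ the particle system whose mean-field limit is \eqref{eq:pde}:
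\begin{equation}\label{eq:particles}
\d X^n_t=-(\nabla W*\mu_t)(X^n_t)\,\d t+\sqrt2\,\d B^n_t,\qquad \mu_t=\frac1N\sum_{n=1}^N\delta_{X^n_t}.
\end{equation}
The $X_0^n$ are i.i.d.\ with density $\phi$, and the $B^n$ are Brownian motions, independent of each other and of the initial values.
\item[B] We observe $(Y_n,U_n,V_n)$, $n=1,\dots,N$, where
\begin{equation}\label{eq:regression}
Y_n=\rho(U_n,V_n)+\epsilon_n
\end{equation}
with i.i.d.\ uniform design points $(U_n,V_n)\in[0,T]\times\T^d$ and independent standard normal errors $\epsilon_n$.
\end{enumerate}

Model B is due to Nickl, Pavliotis and Ray \cite{NPR}, whose work is the closest to ours. They suppose that $\phi$ is known and that its Fourier coefficients are bounded from below by a power of $|k|$, and they observe that this property persists for a short time. From a stability estimate of H\"older type they obtain polynomial posterior contraction rates for $W$, without a matching lower bound. Castre and Nickl \cite{CN} continue this line and prove stability of the linearised problem. For the analogue of Model A on $\R^d$, Della Maestra and Hoffmann \cite{DMH} estimate the density and the drift field at optimal rates and give a consistent Fourier estimator of the interaction force. Belomestny, Podolskij and Zhou \cite{BPZ} prove upper and lower risk bounds, in particular in a metric of prediction type. Different experiments are studied in \cite{ABPPZ,BPP}, where a one-dimensional system is observed close to equilibrium, and in \cite{LMT}, where many independent runs of a system of fixed size are available.

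We assume that the Fourier coefficients of $\phi$ are of exact order $|k|^{-\zeta}$, and set $a=0$ in Model A and $a=1$ in Model B. Our main result is that the minimax $L^2$-rate over Sobolev balls of regularity $s>1+d/2$ is
\begin{equation}\label{eq:rate}
\xi_N:=N^{-s/(2s+2\zeta+2a+d)},
\end{equation}
with no logarithmic factor. The lower bound holds for every known $\phi$ in our class, while the estimator needs neither $\phi$ nor $s$. In Model A we thus obtain the classical deconvolution rate for a known error density $\phi$, cf.\ \cite{Fan}, although the estimator sees only the unlabelled positions at $O(\log N)$ times. In Model B the degree of ill-posedness is larger by one.

Our approach comes from the analysis of inverse problems with unknown operators by Trabs \cite{Trabs}, which builds on \cite{EK,HR}. There, the operator depends on an infinite dimensional nuisance parameter, of which only a finite dimensional projection has to be learned. Inverting the perturbed, projected operator gives an estimator with exponential concentration. This estimator supplies plug-in tests in the sense of Gin\'e and Nickl \cite{GN}, and hence posterior contraction, and the projection level is selected by Lepski's method \cite{Lepski}. To put \eqref{eq:pde} into this form, we write it as
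\begin{equation}\label{eq:linear}
\mathcal K_\rho W=\partial_t\rho-\Delta\rho,\qquad \mathcal K_\rho h:=\nabla\cdot(\rho\,\nabla h*\rho).
\end{equation}
This equation is linear in $W$, and the operator is known only through noisy observations of $\rho$. The linearity itself has been exploited before, see \cite{LL,MB} and, for general equations, \cite{Wang}.

Two difficulties arise. First, diffusion damps the $k$-th Fourier mode within a time of order $|k|^{-2}$, so that no fixed time is suitable for all frequencies. We therefore read the $k$-th equation in \eqref{eq:linear} on its own time window, of length proportional to $|k|^{-2}$. On these windows $\mathcal K_\rho$ turns out to be a small perturbation of $\mathcal K_\phi$. Second, the operator is not banded, as assumed in \cite{Trabs}. As a substitute we prove that its suitably normalised inverse decays away from the diagonal. The outcome is a Lipschitz estimate for each Fourier coefficient of $W$ in which essentially only nearby frequencies of $\rho$ enter. This is why the unknown $\phi$ costs nothing in the rate.

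Section~\ref{sec:setting} describes the parameter sets and the posterior. Section~\ref{sec:contraction} contains the stability estimate, a preliminary estimator and a general contraction theorem. A Gaussian prior and the lower bound are treated in Section~\ref{sec:prior}, and adaptation in Section~\ref{sec:adapt}. The proofs are collected in Section~\ref{sec:proofs}.

\section{Setting and posterior distribution}\label{sec:setting}

The torus carries its Haar probability measure. Fourier coefficients of functions and measures are written $f_k=\int e^{-ik\cdot x}f(\d x)$, $k\in\Z^d$, and we put $\jb k=1+|k|$. Potentials are real valued and have mean zero. We denote the $L^2$-norm by $\|\cdot\|$ and set
\[
\|f\|_{H^q}^2=\sum_{k\ne0}|k|^{2q}|f_k|^2,\qquad \|f\|_\A=\sum_{k\neq0}|k||f_k|.
\]
For $j\ge0$ let $\mathcal Z_j=\{k:2^j\le|k|<2^{j+1}\}$. For a sequence $b$ let $|b|_j$ be the $\ell^2$-norm of its restriction to $\mathcal Z_j$. The projection onto the frequencies $0<|k|<2^{j+1}$ is called $P_j$. The symbols $\lesssim$ and $\simeq$ hide constants which do not depend on $N$, on frequencies, or on the particular elements of the following sets:
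\begin{gather*}
\W(R)=\{W:\|W\|_\A\le R\},\qquad \W^s(R)=\{W\in\W(R):\|W\|_{H^s}\le R\},\\
\I(R)=\big\{\phi\text{ probability density}:\ \phi\ge R^{-1},\ R^{-1}\jb k^{-\zeta}\le|\phi_k|\le R\jb k^{-\zeta}\text{ for all }k\big\}.
\end{gather*}
For $s>1+d/2$ we have $\|W\|_\A\lesssim\|W\|_{H^s}$, so that $\W^s(R)$ lies between two Sobolev balls.

\begin{assumption}\label{ass:main}
We have $\zeta>d+1+a$, and $\theta=(W,\phi)$ belongs to $\Theta(R):=\W(R)\times\I(R)$ for some $R\ge1$.
\end{assumption}

\begin{example}
The periodised symmetric variance-gamma density, given by $\phi_k=(1+|k|^2)^{-\zeta/2}$, belongs to $\I(R)$ for large $R$. So does $1+\sum_{k\ne0}c_k|k|^{-\zeta}e^{ik\cdot x}$ if the $c_k=\overline{c_{-k}}$ have a common, small, positive modulus and arbitrary phases.
\end{example}

Since $\nabla W$ is bounded, \eqref{eq:particles} has a unique weak solution by Girsanov's theorem. The same is true of the nonlinear equation in which $\mu_t$ is replaced by the law of the solution, see \cite{Lacker}. Its marginal laws form the solution $\rho=\rho_\theta$ of \eqref{eq:pde}. In particular $\rho_0(t)=1$, $|\rho_k(t)|\le1$ and
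\begin{equation}\label{eq:ode}
\dot\rho_k=-|k|^2\rho_k-\sum_{l\ne0}(k\cdot l)\,W_l\,\rho_l\,\rho_{k-l},\qquad\rho_k(0)=\phi_k .
\end{equation}
We write $\P_\theta$ for the law of the sample.

In Model A the likelihood is proportional to $\prod_n\phi(X_0^n)\,e^{\ell(W)}$ with
\[
\ell(W)=-\frac12\sum_{n}\int_0^T(\nabla W*\mu_t)(X^n_t)\cdot\d X^n_t-\frac14\sum_{n}\int_0^T|(\nabla W*\mu_t)(X^n_t)|^2\,\d t .
\]
Under a product prior on $(W,\phi)$ the nuisance parameter therefore cancels from the marginal posterior of $W$. For the Bayesian results in Model B we take $\phi$ to be known, as in \cite{NPR}, and put $\ell(W)=-\frac12\sum_n(Y_n-\rho_{(W,\phi)}(U_n,V_n))^2$. In both cases a prior $\Pi$ on $\{W:\|W\|_\A<\infty\}$ leads to
\begin{equation}\label{eq:posterior}
\Pi(\mathcal B\,|\,\mathrm{data})=\frac{\int_{\mathcal B}e^{\ell(W)}\,\d\Pi(W)}{\int e^{\ell(W)}\,\d\Pi(W)} .
\end{equation}

\section{Stability and contraction rates}\label{sec:contraction}

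Fix $0<\tau\le1\wedge(T/2)$ and let $t(k)=\tau4^{-j}$ for $k\in\mathcal Z_j$, so that $\tau\le t(k)|k|^2\le4\tau$. From each mode we extract two numbers,
\[
S_k(\theta)=(S_k^0,S_k^1),\qquad S^\iota_k=\int\rho_k\big(t(k)u\big)\,\nu_\iota(\d u),\qquad \iota\in\{0,1\}.
\]
In Model A the measure $\nu_\iota$ is the point mass at $\iota$, and in Model B it is uniform on $[\iota,\iota+1]$. The following result is the basis of all our upper bounds.

\begin{thm}\label{thm:stability}
Let $d<r<\zeta-1$. There is $\tau_0>0$, depending only on $d,T,\zeta,r,R$, such that for each $\tau\le\tau_0$, for all $\theta,\tilde\theta\in\Theta(R)$ and all $k\ne0$
\[
|\phi_k-\tilde\phi_k|+|k|^{-\zeta}|W_k-\tilde W_k|\lesssim\sum_{l\ne0}\jb{k-l}^{-r}\,|S_l(\theta)-S_l(\tilde\theta)| .
\]
\end{thm}

The two parameters are not required to be close to each other, and $W$ need not be small. As a consequence, the nonlinear forward map is bi-Lipschitz.

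\begin{cor}\label{cor:bilip}
If $\zeta>d+2$, then for all $\theta,\tilde\theta\in\Theta(R)$
\[
\|\rho_\theta-\rho_{\tilde\theta}\|_{L^2([0,T]\times\T^d)}\simeq\|W-\tilde W\|_{H^{-\zeta-1}}+\|\phi-\tilde\phi\|_{H^{-1}} .
\]
\end{cor}

To gain some intuition for \eqref{eq:rate}, keep only the term $l=k$ in \eqref{eq:ode}. Then $\rho_k(t)=\phi_k\exp(-|k|^2(1+W_k)t)$, so two values of this curve determine $\phi_k$ and $W_k$, and the error in $W_k$ is amplified by $|\phi_k|^{-1}\simeq|k|^\zeta$. In Model A all $N$ particles contribute to each value. In Model B only about $N|k|^{-2}$ design points fall into the window, which accounts for the additional degree of ill-posedness.

The empirical counterparts of $S_k^\iota$ in Models A and B are, respectively,
\[
\hat S_k^\iota=\frac1N\sum_ne^{-ik\cdot X^n_{\iota t(k)}}\qquad\text{and}\qquad
\hat S^\iota_k=\frac{T}{Nt(k)}\sum_nY_ne^{-ik\cdot V_n}\mathbf 1_{\{\iota\le U_n/t(k)<\iota+1\}} .
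\]
Let $J_N$ be the largest integer $j$ with $2^{j(2\zeta+2a)}\le N$, and for $y\ge1$ set
\[
\sigma_j(y)=2^{ja}\Big(\frac{2^{jd}+y}N\Big)^{1/2},\qquad v_j(y)=2^{j\zeta}\sigma_j(y).
\]
We fit the potential and the operator simultaneously by
\begin{equation}\label{eq:estimator}
\hat\theta=(\hat W,\hat\phi)\in\operatorname*{arg\,min}_{\theta\in\Theta(R)}\ \max_{0\le j\le J_N}\frac{|\hat S-S(\theta)|_j}{\sigma_j(y)} .
\end{equation}
A measurable minimiser exists, see Section~\ref{sec:proofProp}. In Model A it depends only on the measures $\mu_t$ at the $J_N+2$ times $0,\tau,\tau/4,\dots,\tau4^{-J_N}$.

\begin{prop}\label{prop:conc}
Grant Assumption~\ref{ass:main} and fix a sufficiently small $\tau$, depending only on $d,T,\zeta,R$. There is $C_0>0$ such that for all $\theta\in\Theta(R)$ and $1\le y\le N^{d/(2\zeta+2a)}$
\[
\P_\theta\big(\|P_j(\hat W-W)\|\le C_0v_j(y)\text{ for all }j\ge0\big)\ge1-C_0e^{-y}.
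\]
\end{prop}

This inequality yields the tests for the contraction theorem. Given $s$, we write
\begin{equation}\label{eq:K}
K=N^{1/(2s+2\zeta+2a+d)},\qquad J=\min\{j:2^j\ge K\},
\end{equation}
so that $\xi_N=K^{-s}=K^{\zeta+a}(K^d/N)^{1/2}$.

\begin{thm}\label{thm:contraction}
Let $\zeta>d+1+a$ and $s>1+d/2$. Let the data be generated by $\theta^\circ=(W^\circ,\phi^\circ)\in\W^s(R)\times\I(R)$, which may vary with $N$. Suppose that the priors $\Pi_N$ have the following properties.
\begin{enumerate}
\item[(i)] There is $C_1>0$ such that for large $N$
\[
\Pi_N\big(W\in\W(C_1):\|W-W^\circ\|^2_{H^{-\zeta-a}}\le C_1K^d/N\big)\ge e^{-C_1K^d}.
\]
\item[(ii)] For every $Q>0$ there are $R'\ge R$ and $m\in\mathbb N$ such that, for large $N$, the set $\F=\{W\in\W(R'):\|W-P_{J+m}W\|\le R'\xi_N\}$ satisfies $\Pi_N(\F^c)\le e^{-QK^d}$.
\end{enumerate}
Then for every sequence $D_N\to\infty$
\begin{equation}\label{eq:contraction}
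\E_{\theta^\circ}\Pi_N\big(\|W-W^\circ\|>D_N\xi_N\,\big|\,\mathrm{data}\big)\to0 .
\end{equation}
\end{thm}

Condition (i) is a small ball condition in the norm which governs the Kullback--Leibler divergence, and (ii) controls the bias. In Model A nothing is required of the prior on $\phi$.

\section{A truncated Gaussian prior and the resulting rates}\label{sec:prior}

Let $\Z^d_+$ contain exactly one element of each pair $\pm k\ne0$. For $j\ge1$ define $s_j$ by $N=2^{j(2s_j+2\zeta+2a+d)}$, and let $\Pi^{(j)}$ be the law of
\begin{equation}\label{eq:prior}
W(x)=2^{-jd/2}\sum_{k\in\Z^d_+,\,|k|<2^{j+1}}|k|^{-s_j}\big(\Phi_k\cos(k\cdot x)+\Phi_{-k}\sin(k\cdot x)\big)
\end{equation}
with i.i.d.\ standard normal $\Phi_k$. Rescaled Gaussian priors of this kind go back to \cite{MNP} and are also used in \cite{NPR}. In Model A the function $\ell$ is quadratic, so the posterior is an explicit Gaussian measure.

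\begin{thm}\label{thm:gauss}
Let $\zeta>d+1+a$ and $s>1+d/2$. For the prior $\Pi^{(J)}$ with $J$ from \eqref{eq:K}, the convergence \eqref{eq:contraction} holds uniformly in $\theta^\circ\in\W^s(R)\times\I(R)$.
\end{thm}

No procedure can improve on this rate. We state the lower bound for the $H^q$-loss in order to include the interaction force $\nabla W$, which corresponds to $q=1$.

\begin{thm}\label{thm:lower}
Let $\zeta>d+1+a$, $s>1+d/2$ and $q\in[0,1]$. For every $\phi\in\I(R)$ and all large $N$
\[
\inf_{W'}\ \sup_{W\in\W^s(R)}\E_{(W,\phi)}\|W'-W\|_{H^q}^2\gtrsim N^{-2(s-q)/(2s+2\zeta+2a+d)} .
\]
The infimum extends over all estimators, which may use $\phi$ and, in Model A, the complete labelled trajectories. The bound remains true if $W$ is required to be even.
\end{thm}

\section{Adaptation}\label{sec:adapt}

The level $J$ depends on $s$. Since Proposition~\ref{prop:conc} controls all projections of a single estimator at once, Lepski's method applies directly. Take $y=\log N$ in \eqref{eq:estimator}, write $v_j=v_j(\log N)$ and choose
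\[
\hat J=\min\big\{j\in\{0,\dots,J_N\}:\|P_i\hat W-P_j\hat W\|\le\Lambda v_i\text{ for all }j<i\le J_N\big\}
\]
with a constant $\Lambda\ge2C_0$.

\begin{thm}\label{thm:lepski}
In the setting of Proposition~\ref{prop:conc} we have, for every $s>1+d/2$, every $q\in[0,1]$ and all large $N$,
\[
\sup_{\theta\in\W^s(R)\times\I(R)}\E_\theta\|P_{\hat J}\hat W-W\|_{H^q}^2\lesssim N^{-2(s-q)/(2s+2\zeta+2a+d)} .
\]
\end{thm}

Together, Theorems~\ref{thm:lower} and \ref{thm:lepski} identify the minimax rate in both models, whether or not $\phi$ is known.

A Bayesian alternative is to randomise the level. Fix $s_*>1+d/2$ and draw $j$ from $\{j\ge1:s_j\ge s_*\}$ with probabilities proportional to $\exp(-2^{jd})$. Then draw $W$ from $\Pi^{(j)}$. Let $\Pi^{\rm h}$ be the resulting law, conditioned on $\W(R+1)$.

\begin{thm}\label{thm:hier}
Let $\zeta>d+1+a$. For the prior $\Pi^{\rm h}$ and every $s>s_*$, the convergence \eqref{eq:contraction} holds uniformly in $\theta^\circ\in\W^s(R)\times\I(R)$.
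\end{thm}

\begin{rem}
Our condition on $|\phi_k|$ is two-sided, whereas \cite{NPR} combine a lower bound with a Sobolev condition. The adaptive procedures use $\zeta$ and $R$. In Model B with unknown $\phi$ we obtain the optimal rate for the estimator, but we do not treat the posterior. We make no claim about the cost of computing \eqref{eq:estimator}.
\end{rem}

\section{Proofs}\label{sec:proofs}

Let $\kappa^q$ be the sequence $(\jb m^{-q})_{m\in\Z^d}$. For $q>d$ it is summable and satisfies $\kappa^q*\kappa^q\le C_q\kappa^q$. Inequalities between sequences are meant entrywise, and sequences indexed by $k\ne0$ are extended by zero. For $k\neq0$ we have
\begin{equation}\label{eq:peetre}
|l|\le|k|\jb{k-l}.
\end{equation}

We will use two elementary facts. First, let $q>d$, let $x\ge0$ be bounded and let $b\ge0$. If $\epsilon$ is smaller than a constant depending only on $d$ and $q$, then
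\begin{equation}\label{eq:absorb}
x\le b+\epsilon\,\kappa^q*x\qquad\text{implies}\qquad x\le\kappa^q*(2b).
\end{equation}
This follows by iteration: the $n$-fold convolution of $\kappa^q$ is at most $C_q^{n-1}\kappa^q$, the remainder is at most $(\epsilon\|\kappa^q\|_{\ell^1})^n\sup_k x_k\to0$, and $b\le\kappa^q*b$.

Second, for $p\in\{2,\infty\}$ and $\lambda>0$ write $\|f\|_{p,\lambda}=\|e^{-\lambda t}f\|_{L^p(0,T)}$. If $\dot f=-|k|^2f+F$ with $k\ne0$, then Duhamel's formula and Young's inequality give
\begin{equation}\label{eq:duhamel}
\|f\|_{p,\lambda}\le|k|^{-2/p}|f(0)|+\frac{\|F\|_{p,\lambda}}{|k|^2+\lambda},\qquad\text{where}\quad\frac{|k|}{|k|^2+\lambda}\le\frac1{2\sqrt\lambda}.
\end{equation}

We begin with bounds for the forward problem. In the next three lemmas $\zeta>d+1$.

\begin{lem}\label{lem:apriori}
For $\theta\in\Theta(R)$, $k\in\Z^d$ and $t\le T$
\[
|\rho_k(t)|\lesssim\jb k^{-\zeta},\qquad\|\rho_k\|_{L^2(0,T)}\lesssim\jb k^{-\zeta-1},\qquad|\rho_k(t)-\phi_k|\lesssim(1\wedge t|k|^2)\jb k^{-\zeta}.
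\]
In particular, $\rho$ is uniformly bounded on $[0,T]\times\T^d$.
\end{lem}

\begin{proof}
Put $u_k=\|\rho_k\|_{p,\lambda}\le1\vee\sqrt T$. Since $|\rho_l\rho_{k-l}|\le|\rho_l|\wedge|\rho_{k-l}|$, \eqref{eq:ode} and \eqref{eq:duhamel} yield for $k\ne0$
\[
u_k\le2R\jb k^{-\zeta-2/p}+\frac1{2\sqrt\lambda}\sum_l|l||W_l|\,(u_l\wedge u_{k-l}).
\]
Let $\omega_k=\jb k^{\zeta+2/p}\wedge H$ for some $H\ge1$. One of $\jb l$ and $\jb{k-l}$ is at least $\jb k/2$, whence $\omega_k\le2^{\zeta+1}(\omega_l\vee\omega_{k-l})$. The finite number $\Omega=\sup_k\omega_ku_k$ thus satisfies
\[
\Omega\le2R+1+\sqrt T+2^\zeta R\lambda^{-1/2}\Omega .
\]
Taking $\sqrt\lambda=2^{\zeta+1}R$ and letting $H\to\infty$ proves the first two bounds. Inserting the first one into \eqref{eq:ode} gives $|\dot\rho_k|\lesssim|k|^2\jb k^{-\zeta}$, and the third bound follows.
\end{proof}

For two parameters $\theta,\tilde\theta\in\Theta(R)$ with solutions $\rho,\tilde\rho$ we write
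\[
\delta=\rho-\tilde\rho,\qquad h=W-\tilde W,\qquad g_k=h_k\phi_k,\qquad x_k=|\delta_k(0)|+|g_k|,\qquad z=\kappa^{\zeta-1}*x .
\]
The sequence $x$ is bounded, and $|g_k|\simeq|k|^{-\zeta}|h_k|$. By \eqref{eq:ode},
\begin{equation}\label{eq:diff}
\dot\delta_k=-|k|^2\delta_k-\sum_l(k\cdot l)h_l\rho_l\rho_{k-l}-F_k,\qquad F_k:=\sum_l(k\cdot l)\tilde W_l\big(\delta_l\rho_{k-l}+\tilde\rho_l\delta_{k-l}\big).
\end{equation}
Lemma~\ref{lem:apriori} and $|l||\tilde W_l|\le R$ imply
\begin{equation}\label{eq:F}
|F_k(t)|\lesssim|k|\,\big(\kappa^\zeta*|\delta(t)|\big)_k .
\end{equation}

\begin{lem}\label{lem:forward}
For $k\ne0$ and $t\le T$ we have $|\delta_k(t)|\lesssim z_k$ and $|\delta_k(t)-\delta_k(0)|\lesssim(1\wedge t|k|^2)z_k$. Moreover,
\[
\|\delta\|_{L^2([0,T]\times\T^d)}\lesssim\|\phi-\tilde\phi\|_{H^{-1}}+\|h\|_{H^{-\zeta-1}} .
\]
\end{lem}

\begin{proof}
Let $u_k=\|\delta_k\|_{p,\lambda}$ and $b_k=|k|^{-2/p}x_k$. Lemma~\ref{lem:apriori} gives $\|h_l\rho_l\|_{p,\lambda}\lesssim b_l$. By \eqref{eq:peetre}, the first sum in \eqref{eq:diff} therefore has $\|\cdot\|_{p,\lambda}$-norm of order at most $|k|^2(\kappa^{\zeta-1}*b)_k$. With \eqref{eq:duhamel} and \eqref{eq:F} we obtain
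\[
u\lesssim\kappa^{\zeta-1}*b+\lambda^{-1/2}\kappa^{\zeta-1}*u,
\]
where the constant is independent of $\lambda$. For a large fixed $\lambda$, \eqref{eq:absorb} yields $u\lesssim\kappa^{\zeta-1}*b$. For $p=2$, Young's inequality proves the last assertion. For $p=\infty$ we get $|\delta_k(t)|\lesssim z_k$. Then \eqref{eq:diff} and \eqref{eq:F} give $|\dot\delta_k(t)|\lesssim|k|^2z_k$, which proves the second assertion.
\end{proof}

Next we invert the operator at time zero. For $k\ne0$ set
\[
(\mathsf Lg)_k=|k|^{-2}\sum_{l\ne0}(k\cdot l)\,\phi_{k-l}\,g_l ,
\]
so that $(\mathcal K_\phi h)_k=-|k|^2(\mathsf Lg)_k$. We rely on Jaffard's theorem \cite{Jaffard}: for $q>d$, the matrices $G$ on $\Z^d$ with $\sup_{k,l}\jb{k-l}^q|G_{kl}|<\infty$ form a Banach algebra $\mathcal J_q$ (under a multiple of this norm), and if $G\in\mathcal J_q$ is invertible on $\ell^2(\Z^d)$, then $G^{-1}\in\mathcal J_q$.

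\begin{lem}\label{lem:inverse}
If $d<r<\zeta-1$, then $|g|\lesssim\kappa^r*|\mathsf Lg|$.
\end{lem}

\begin{proof}
Define $G_{kl}=\frac{k\cdot l}{|k||l|}\phi_{k-l}$ for $k,l\ne0$, and complete the matrix by $G_{00}=1$ and $G_{0l}=G_{k0}=0$. It is Hermitian and bounded on $\ell^2$. For $u\in\ell^2$ with $u_0=0$ we have
\[
\langle Gu,u\rangle=\int\phi(x)\Big|\sum_{l\ne0}\frac l{|l|}u_le^{il\cdot x}\Big|^2\d x\ge R^{-1}\|u\|_{\ell^2}^2 .
\]
Hence $G$ is invertible on $\ell^2$, and $G^{-1}\in\mathcal J_{r+1}$.

Since $d<r+1<\zeta$, the set $\I(R)$ is compact for the norm $\sup_m\jb m^{r+1}|\phi_m|$. The map $\phi\mapsto G$ is continuous from this norm to $\mathcal J_{r+1}$, and inversion is continuous in a Banach algebra. Therefore $|(G^{-1})_{kl}|\lesssim\jb{k-l}^{-r-1}$ uniformly in $\phi\in\I(R)$.

The sequence $u_l=|l|g_l$ lies in $\ell^2$ and satisfies $(Gu)_k=|k|(\mathsf Lg)_k$. Consequently
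\[
|g_k|\lesssim\sum_l\jb{k-l}^{-r-1}\frac{|l|}{|k|}|(\mathsf Lg)_l|,
\]
and \eqref{eq:peetre} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stability} and Corollary~\ref{cor:bilip}}

Put $b_k=|S_k(\theta)-S_k(\tilde\theta)|$, $\gamma=2\wedge(\zeta-1-r)$ and $\epsilon=\tau^{\gamma/2}$. In Steps 1 and 2 no hidden constant depends on $\tau$.

\emph{Step 1: Freezing the operator.} Fix $k\ne0$ and $t\le2t(k)$. By \eqref{eq:peetre} we have $t|l|^2\le8\tau\jb{k-l}^2$, and clearly $t|k-l|^2\le2\tau\jb{k-l}^2$. Thus for all $l$
\begin{equation}\label{eq:window}
(1\wedge t|l|^2)+(1\wedge t|k-l|^2)\lesssim\epsilon\jb{k-l}^\gamma .
\end{equation}
Lemma~\ref{lem:apriori} then gives $|\rho_l(t)\rho_{k-l}(t)-\phi_l\phi_{k-l}|\lesssim\epsilon|\phi_l|\jb{k-l}^{\gamma-\zeta}$. Using \eqref{eq:peetre} and $\zeta-1-\gamma\ge r$, we find
\[
\Big||k|^{-2}\sum_l(k\cdot l)h_l\rho_l(t)\rho_{k-l}(t)-(\mathsf Lg)_k\Big|\lesssim\epsilon\,(\kappa^r*x)_k .
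\]
Lemma~\ref{lem:forward} and \eqref{eq:window} show that $|\delta_l(t)|\lesssim|\delta_l(0)|+\epsilon\jb{k-l}^\gamma z_l$. By \eqref{eq:F} and $\kappa^{\zeta-\gamma}*z\lesssim\kappa^r*x$ it follows that
\[
|\delta_k(t)|+|k|^{-2}|F_k(t)|\lesssim(\kappa^r*|\delta(0)|)_k+\epsilon\,(\kappa^r*x)_k .
\]
Dividing \eqref{eq:diff} by $|k|^2$, we conclude that for all $t\le2t(k)$
\begin{equation}\label{eq:frozen}
\big|(\mathsf Lg)_k+|k|^{-2}\dot\delta_k(t)\big|\lesssim(\kappa^r*|\delta(0)|)_k+\epsilon\,(\kappa^r*x)_k .
\end{equation}

\emph{Step 2: Averaging over the window.} In both models $\psi(u)=\nu_1((u,2])-\nu_0((u,2])$ is a probability density on $[0,2]$, and Fubini's theorem gives
\[
\int\delta_k(t(k)u)\,(\nu_1-\nu_0)(\d u)=t(k)\int_0^2\dot\delta_k(t(k)u)\,\psi(u)\,\d u .
\]
The modulus of the left-hand side is at most $2b_k$. We average \eqref{eq:frozen} against $\psi$ and use $t(k)|k|^2\ge\tau$ to obtain
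\[
|\mathsf Lg|\lesssim\tau^{-1}b+\kappa^r*|\delta(0)|+\epsilon\,\kappa^r*x .
\]
Comparing $\delta_k(0)$ with $\int\delta_k(t(k)u)\nu_0(\d u)$ by Lemma~\ref{lem:forward}, we also have $|\delta(0)|\lesssim b+\epsilon\,\kappa^r*x$. These two bounds and Lemma~\ref{lem:inverse} imply
\[
x\lesssim\tau^{-1}\kappa^r*b+\epsilon\,\kappa^r*x .
\]
If $\tau$ is small, \eqref{eq:absorb} yields $x\lesssim\tau^{-1}\kappa^r*b$. This is Theorem~\ref{thm:stability}.

\emph{Step 3: The corollary.} The upper bound is part of Lemma~\ref{lem:forward}. For the lower bound take $d+1<r<\zeta-1$ and the windows of Model B. By \eqref{eq:peetre} and the theorem,
\[
|k|^{-1}x_k\lesssim\sum_l\jb{k-l}^{1-r}|l|^{-1}b_l .
\]
Jensen's inequality gives $|l|^{-2}b_l^2\le\tau^{-1}\|\delta_l\|^2_{L^2(0,T)}$. Young's inequality now proves the claim.\qed

\subsection{Proof of Proposition~\ref{prop:conc}}\label{sec:proofProp}

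The set $\Theta(R)$ is compact and metrisable for coefficientwise convergence. Each $S_k$ is continuous on it, by Lemma~\ref{lem:forward} and dominated convergence. Hence \eqref{eq:estimator} has a measurable solution. We fix $r$ with $d+a<r<\zeta-1$, take $\tau\le\tau_0\wedge(24R^2)^{-1}$ and abbreviate $\sigma_j=\sigma_j(y)$.

\emph{Step 1: Independent observations.} In Model B let $\bar\P=\P_\theta$. In Model A let $\bar\P$ be the law of the system \eqref{eq:particles} with $\rho(t)$ in place of $\mu_t$. Under it the particles are independent and have marginal densities $\rho(t)$.

Let $j\le J_N$ and $\iota\in\{0,1\}$, and let $u$ be a unit vector in $\mathbb C^{\mathcal Z_j}$. The function $f(x)=\sum_{k\in\mathcal Z_j}\bar u_ke^{-ik\cdot x}$ satisfies $\|f\|=1$ and $\|f\|_\infty\lesssim2^{jd/2}$. Under $\bar\P$, the quantity $\operatorname{Re}\sum_k\bar u_k\hat S_k^\iota$ is an average of $N$ i.i.d.\ variables $\chi_n$ with mean $\operatorname{Re}\sum_k\bar u_kS^\iota_k(\theta)$.

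In Model A, $\chi_n$ is the value of $\operatorname{Re}f$ at a point whose density is bounded. In Model B, $\chi_n$ is the product of $Y_n\operatorname{Re}f(V_n)$, of a factor of order $4^j$, and of the indicator of an event of probability of order $4^{-j}$ which is determined by $U_n$. Moreover, $\E[|Y_n|^p\,|\,U_n,V_n]\le p!\,C^p$ since $\rho$ is bounded. In both cases we obtain for all integers $p\ge2$
\[
\bar\E|\chi_n|^p\le\tfrac12p!\,v\,c^{p-2}\qquad\text{with}\quad v\simeq4^{ja},\quad c\simeq4^{ja}2^{jd/2}.
\]
By Bernstein's inequality \cite[Thm.~2.10]{BLM}, the centred average exceeds $\sqrt{2vw/N}+cw/N$ with probability at most $e^{-w}$.

We choose $w=2(\log5)\#\mathcal Z_j+2^{jd}+2y\lesssim2^{jd}+y$. The restrictions on $j$ and $y$ give
\[
2^{j(a+d/2)}\sqrt w\lesssim N^{(a+d)/(2\zeta+2a)}\le\sqrt N,
\]
so that $\sqrt{2vw/N}+cw/N\lesssim\sigma_j$. The unit sphere of $\mathbb C^{\mathcal Z_j}$ has a $\frac12$-net of at most $5^{2\#\mathcal Z_j}$ points. A union bound over this net, over $\iota$ and over $j$ shows that, for a suitable $C$, the event
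\[
E=\big\{|\hat S-S(\theta)|_j>C\sigma_j\text{ for some }j\le J_N\big\}
\]
satisfies $\bar\P(E)\lesssim e^{-2y}$.

\emph{Step 2: Interacting particles.} In Model A we pass to $\P_\theta$ by a change of measure, following \cite{DMH,Lacker}. The event $E$ depends only on the paths up to time $\tau$. Let $\eta_k(t)=(\mu_t)_k-\rho_k(t)$. On this time interval $Z=\d\P_\theta/\d\bar\P=\exp(M-\frac12[M])$, where $M$ is the terminal value of a continuous $\bar\P$-martingale with quadratic variation
\[
[M]=\frac12\sum_n\int_0^\tau\big|\nabla W*(\mu_t-\rho(t))(X_t^n)\big|^2\d t\le\frac{R}2\int_0^\tau\sum_l|l||W_l|\,N|\eta_l(t)|^2\,\d t .
\]
Write $Z^2=\exp(4M-8[M])^{1/2}\exp(3[M])$. The inequalities of Cauchy--Schwarz and Jensen yield
\[
(\bar\E Z^2)^2\le\bar\E e^{6[M]}\le\sup_{l,\,t\le\tau}\bar\E\exp\big(3\tau R^2N|\eta_l(t)|^2\big).
\]
Hoeffding's inequality gives $\bar\P(N|\eta_l(t)|^2>w)\le4e^{-w/4}$. As $3\tau R^2\le1/8$, the right-hand side is bounded. Therefore $\P_\theta(E)\le(\bar\E Z^2)^{1/2}\bar\P(E)^{1/2}\lesssim e^{-y}$.

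\emph{Step 3: Inversion.} Let $b_k=|S_k(\hat\theta)-S_k(\theta)|$. On $E^c$, the definition of $\hat\theta$ gives $|b|_j\le2C\sigma_j$ for $j\le J_N$. For $j>J_N$ we have $2^{j(\zeta+a)}>\sqrt N$, and Lemma~\ref{lem:apriori} gives $|b|_j\lesssim2^{j(d/2-\zeta)}\le\sigma_j$. Hence $|b|_j\lesssim\sigma_j$ for all $j$.

To bound $|\kappa^r*b|_j$, split $b$ according to the blocks $\mathcal Z_i$. By Young's inequality the blocks with $|i-j|\le1$ contribute $O(\sigma_j)$. If $|i-j|\ge2$, then $|k-l|\ge2^{(i\vee j)-1}$ for $k\in\mathcal Z_j$ and $l\in\mathcal Z_i$. By Cauchy--Schwarz such a block contributes at most a multiple of
\[
2^{-(i\vee j)r}\,2^{(i+j)d/2}\,\sigma_i .
\]
For $i<j$ we use $\sigma_i\le\sigma_j$, and the sum of these terms is of order $2^{j(d-r)}\sigma_j$. For $i>j$ we use $\sigma_i\le2^{(i-j)(a+d/2)}\sigma_j$, and the sum is at most $\sum_i2^{-i(r-d-a)}\sigma_j$. Thus $|\kappa^r*b|_j\lesssim\sigma_j$.

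Theorem~\ref{thm:stability} now gives $|\hat W-W|_j\lesssim2^{j\zeta}\sigma_j$ for all $j$ on $E^c$. Summing a geometric series completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:contraction}}

The next bound is needed both here and for Theorem~\ref{thm:lower}.

\begin{lem}\label{lem:kl}
Let $\zeta>d+1$, $W,\tilde W\in\W(R)$, $\phi\in\I(R)$ and $h=W-\tilde W$. Then
\[
\KL\big(\P_{(W,\phi)},\P_{(\tilde W,\phi)}\big)\lesssim N\|h\|_{H^{-\zeta-a}}^2+\|h\|_\A^2 .
\]
\end{lem}

\begin{proof}
In Model B the divergence equals $\frac N{2T}\|\delta\|^2_{L^2([0,T]\times\T^d)}$, and Lemma~\ref{lem:forward} applies.

In Model A all expectations are taken under $\P_{(W,\phi)}$. We first show that
\begin{equation}\label{eq:fluct}
\sup_{k,\,t\le T}\E|\eta_k(t)|^2\lesssim N^{-1}.
\end{equation}
By It\^o's formula, $(\mu_t)_k$ satisfies \eqref{eq:ode} with an additional martingale term, whose second moment grows at the rate $2|k|^2/N$. In Duhamel's formula for $\eta_k$, the initial value and the stochastic convolution thus each have second moment at most $1/N$. All Fourier coefficients are bounded by one, so
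\[
|(\mu_t)_l(\mu_t)_{k-l}-\rho_l\rho_{k-l}|\le|\eta_l|+|\eta_{k-l}| .
\]
As in \eqref{eq:duhamel}, the finite number $\Omega=\sup_{k,t}e^{-\lambda t}(\E|\eta_k(t)|^2)^{1/2}$ therefore satisfies $\Omega\le2N^{-1/2}+R\lambda^{-1/2}\Omega$. The choice $\lambda=4R^2$ gives \eqref{eq:fluct}.

By Girsanov's theorem the divergence equals $\frac N4\int_0^T\E\int|\nabla h*\mu_t|^2\,\d\mu_t\,\d t$. With $f_t=\nabla h*\rho(t)$ we have
\[
|\nabla h*\mu_t|\le|f_t|+\sum_l|l||h_l||\eta_l(t)| .
\]
By \eqref{eq:fluct} the last sum has second moment of order $\|h\|_\A^2/N$. Expanding $|f_t|^2$ in a Fourier series and using \eqref{eq:fluct} again,
\[
\E\int|f_t|^2\,\d\mu_t\lesssim\|\rho(t)\|_\infty\|f_t\|^2+N^{-1/2}\Big(\sum_l|l||h_l||\rho_l(t)|\Big)^2 .
\]
We integrate over $t$ and apply Lemma~\ref{lem:apriori} and Minkowski's inequality. The result is of order at most
\[
\|h\|_{H^{-\zeta}}^2+N^{-1/2}\Big(\sum_l|l|^{-\zeta}|h_l|\Big)^2 .
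\]
Splitting the sum at $|l|=N^{1/(2d)}$ bounds its square by a multiple of $N^{1/2}\|h\|_{H^{-\zeta}}^2+N^{-1/2}\|h\|_\A^2$, because $2\zeta+2\ge d$. Collecting the terms proves the lemma.
\end{proof}

The theorem follows by the method of \cite{GGV}, with plug-in tests as in \cite{GN,Ray,Trabs}. In both models $\ell^\circ(W):=\ell(W)-\ell(W^\circ)$ is the logarithm of $\d\P_{(W,\phi^\circ)}/\d\P_{\theta^\circ}$.

\emph{Step 1: The denominator.} Let $\mathcal B$ be the set in (i). By Lemma~\ref{lem:kl} we have $-\E_{\theta^\circ}\ell^\circ(W)\lesssim K^d$ for $W\in\mathcal B$. The positive part of $\ell^\circ(W)$ has expectation at most $\E_{\theta^\circ}e^{\ell^\circ(W)}=1$. Hence the negative part satisfies $\E_{\theta^\circ}\ell^\circ(W)_-\le C_2K^d$ on $\mathcal B$. Jensen's inequality gives
\[
\int e^{\ell^\circ}\d\Pi_N\ge\Pi_N(\mathcal B)\exp\Big(-\frac1{\Pi_N(\mathcal B)}\int_{\mathcal B}\ell^\circ_-\,\d\Pi_N\Big).
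\]
By Markov's inequality, for any $H>0$ the right-hand side is at least $e^{-(C_1+H)K^d}$ with probability at least $1-C_2/H$.

\emph{Step 2: Tests.} Put $Q=C_1+H+1$ and take $R',m,\F$ from (ii). Let $\hat W$ be the estimator \eqref{eq:estimator} over $\Theta(R')$, with $\tau$ adapted to $R'$ and with $y=QK^d$. For large $N$ this $y$ is admissible in Proposition~\ref{prop:conc}, and $v_{J+m}(y)\lesssim\xi_N$. Hence there are constants $D,C$, depending on $H$, such that
\[
\P_{(W,\phi^\circ)}\big(\|P_{J+m}\hat W-W\|>D\xi_N\big)\le Ce^{-QK^d}\qquad\text{for all }W\in\F\cup\{W^\circ\}.
\]
Let $\Psi$ be the indicator of $\{\|P_{J+m}\hat W-W^\circ\|>D\xi_N\}$. Then $\E_{\theta^\circ}\Psi\le Ce^{-QK^d}$. By the triangle inequality, also $\E_{(W,\phi^\circ)}[1-\Psi]\le Ce^{-QK^d}$ for all $W\in\F$ with $\|W-W^\circ\|>2D\xi_N$.

\emph{Step 3: Conclusion.} Fubini's theorem, Step 2 and (ii) yield
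\[
\E_{\theta^\circ}\Big[(1-\Psi)\int_{\{\|W-W^\circ\|>2D\xi_N\}}e^{\ell^\circ}\d\Pi_N\Big]\le(C+1)e^{-QK^d}.
\]
Combining this with Step 1, we get
\[
\E_{\theta^\circ}\Pi_N\big(\|W-W^\circ\|>2D\xi_N\,\big|\,\mathrm{data}\big)\le\frac{C_2}H+Ce^{-QK^d}+(C+1)e^{-K^d}.
\]
Since $D_N\ge2D$ eventually, the limit superior in \eqref{eq:contraction} is at most $C_2/H$. As $H$ is arbitrary, the proof is complete.\qed

\subsection{Proof of Theorems~\ref{thm:gauss} and \ref{thm:hier}}

We verify (i) and (ii) with constants which are uniform in $\theta^\circ$. Note that $2^J\simeq K$, $s_J\le s$ and $s_J\to s$.

\emph{Step 1: Small balls for $\Pi^{(J)}$.} Let $\Phi^\circ$ be the vector of coordinates of $P_JW^\circ$ in the representation \eqref{eq:prior}. Then $|\Phi^\circ|^2=2^{Jd+1}\|P_JW^\circ\|_{H^{s_J}}^2\lesssim K^d$. Consider the event that
\[
|\Phi_k-\Phi_k^\circ|\le u_k:=(|k|/2^{J+1})^{s+\zeta+a}\qquad\text{for all }0<|k|<2^{J+1}.
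\]
Since $u_k\le1$, its probability is at least $\prod_k\sqrt{2/\pi}\,u_k\,e^{-1-(\Phi^\circ_k)^2}$. We have
\[
\sum_k\log(1/u_k)\lesssim\sum_{j\le J}2^{jd}(J+1-j)\lesssim K^d,
\]
so this probability is at least $e^{-CK^d}$.

On the event, $s_J\le s$ and the definition of $s_J$ give $|W_k-W^\circ_k|\le N^{-1/2}|k|^{\zeta+a}$ for $0<|k|<2^{J+1}$. Therefore
\[
\|W-P_JW^\circ\|_{H^{-\zeta-a}}^2\lesssim K^d/N,\qquad\|W-P_JW^\circ\|_\A\lesssim K^{1+d/2-s}\to0 .
\]
Furthermore, $\|W^\circ-P_JW^\circ\|^2_{H^{-\zeta-a}}\le R^2K^{-2(s+\zeta+a)}=R^2K^d/N$. This proves (i), and for large $N$ the event is contained in $\W(R+1)$.

\emph{Step 2: The sieve for $\Pi^{(J)}$.} Under this prior $W=P_JW$. For large $N$ the exponent $s_J$ exceeds a fixed number larger than $1+d/2$, and Cauchy--Schwarz gives $\|W\|_\A\lesssim K^{-d/2}|\Phi|$. The variable $|\Phi|^2$ is chi-squared with $O(K^d)$ degrees of freedom. Thus $\Pi^{(J)}(\|W\|_\A>R')\le e^{-QK^d}$ if $R'$ is large, which is (ii). Theorem~\ref{thm:gauss} follows.

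\emph{Step 3: The hierarchical prior.} For large $N$, both $1$ and $J$ are admissible levels. The normalising constant of the weights $\exp(-2^{jd})$ then lies in $[e^{-2^d},1]$. By Step 1, the unconditioned mixture gives mass at least $e^{-C'K^d}$ to the part of the small ball inside $\W(R+1)$. Conditioning can only increase this mass, so (i) holds. The same bound shows that conditioning multiplies any probability by at most $e^{C'K^d}$. Hence
\[
\Pi^{\rm h}(W\ne P_{J+m}W)\lesssim e^{C'K^d}\sum_{j>J+m}e^{-2^{jd}},
\]
which is at most $e^{-QK^d}$ for large $m$. This gives (ii) with $R'=R+1$ and proves Theorem~\ref{thm:hier}.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $\mathcal Z=\mathcal Z_J\cap\Z^d_+$ and $\alpha=cK^{-s-d/2}$, and consider the even potentials
\[
W^\omega(x)=\alpha\sum_{k\in\mathcal Z}\omega_k\cos(k\cdot x),\qquad\omega\in\{0,1\}^{\mathcal Z}.
\]
We have $\#\mathcal Z\simeq K^d$, $\|W^\omega\|_{H^s}\lesssim c$ and $\|W^\omega\|_\A\lesssim cK^{1+d/2-s}$. Thus all $W^\omega$ lie in $\W^s(R)$ if $c$ is small. If $\omega$ and $\omega'$ differ in a single coordinate, Lemma~\ref{lem:kl} gives
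\[
\KL\big(\P_{(W^\omega,\phi)},\P_{(W^{\omega'},\phi)}\big)\lesssim N\alpha^2K^{-2\zeta-2a}+\alpha^2K^2\lesssim1 .
\]
Assouad's lemma \cite[Thm.~2.12]{Tsybakov} states that, if the divergences between neighbours are at most $C$, every estimator of $\omega$ has maximal expected Hamming loss at least $\frac14e^{-C}\#\mathcal Z$.

Given $W'$, estimate $\omega_k$ by rounding the coefficient of $\alpha\cos(k\cdot x)$ in $W'$ to the nearest element of $\{0,1\}$. By orthogonality, each wrong coordinate contributes at least a multiple of $\alpha^2K^{2q}$ to $\|W'-W^\omega\|_{H^q}^2$. The maximal risk is therefore bounded from below by a multiple of $\alpha^2K^{2q+d}=c^2K^{-2(s-q)}$.\qed

\subsection{Proof of Theorem~\ref{thm:lepski}}

Let $J_o$ be the smallest $j$ with $R2^{-js}\le C_0v_j$. Since $\log N=o(K^d)$, we have $2^{J_o}\simeq K$ and $v_{J_o}\simeq\xi_N$. For large $N$, moreover, $J_o\le J_N$ and $y=\log N$ is admissible in Proposition~\ref{prop:conc}. The event in that proposition has probability at least $1-C_0/N$. On this event we have for $i>J_o$
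\[
\|P_i\hat W-P_{J_o}\hat W\|\le\|P_i(\hat W-W)\|+\|W-P_{J_o}W\|\le C_0v_i+R2^{-J_os}\le\Lambda v_i .
\]
Hence $\hat J\le J_o$, and the definition of $\hat J$ gives
\[
\|P_{\hat J}\hat W-P_{J_o}W\|\le\|P_{\hat J}\hat W-P_{J_o}\hat W\|+\|P_{J_o}(\hat W-W)\|\le(\Lambda+C_0)v_{J_o}\lesssim K^{-s}.
\]
The function on the left contains only frequencies $|k|\lesssim K$, so its $H^q$-norm is $O(K^{q-s})$. The same bound holds for $\|W-P_{J_o}W\|_{H^q}$.

On the complementary event we use $\|P_{\hat J}\hat W-W\|_{H^q}\le\|\hat W\|_\A+\|W\|_\A\le2R$. The risk is thus of order $K^{-2(s-q)}+N^{-1}$, and the first term dominates.\qed

\end{document}
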